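# Integrability of the Heisenberg Chain with an Arbitrary Boundary Impurity: One Conserved Charge Implies the Reflection Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We attach an arbitrary finite-dimensional impurity to the end of the spin-1/2 XYZ chain with nonzero couplings. The boundary interaction is any Hermitian operator, and no symmetry is assumed. We prove that one higher local conserved charge forces this interaction to come from an operator-valued solution of the reflection equation. The chain therefore has either local charges of every even order or none of order above two. A single commutator identity, involving the impurity and two sites, decides which case occurs. We solve it for the anisotropic Kondo coupling of a spin-1/2 impurity.*

**PACS:** 75.10.Pq, 02.30.Ik, 75.20.Hr

## 1. Introduction

A magnetic impurity at the end of a Heisenberg chain is a lattice version of the Kondo problem, and much work has gone into finding couplings that keep the chain integrable. Andrei and Johannesson [1] inserted an $L$-operator into a closed chain. For open chains the basic tool is the reflection equation of Cherednik and Sklyanin [2]. It was applied to XXX impurities by Wang and by Frahm and Zvyagin [3], and to XYZ impurities by Hu [4]. Hou, Shi, Yue and Zhao [5] coupled impurities of arbitrary spin to XXZ chains by dressing a diagonal reflection matrix with $L$-operators. The bound states and edge charges of such models are still being studied [6].

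These constructions give sufficient conditions for integrability. They leave open whether another coupling could preserve some or all of the local charges without any reflection matrix. Grabowski and Mathieu [7] found that the standard open chains lose their odd charges. Scattering arguments of Parke and of Ghoshal and Zamolodchikov [8] suggest that very few charges should already force factorization.

For translation-invariant chains there are now rigorous results. Shiraishi's method [9] excludes local charges in many models. Hokkyo [10] proved that the Reshetikhin condition implies an infinite hierarchy of charges. Sanatani, Shiraishi and Ishii [11] proved that it implies the Yang–Baxter equation. The Reshetikhin condition is the conservation of the three-site charge generated by the boost, and a boundary destroys both this charge and translation invariance.

In this paper we prove the converse of the reflection-equation construction for the spin-1/2 XYZ chain, which contains the spin-1/2 XXZ chain of [5] at nonzero anisotropy. The impurity, its coupling and the order of the assumed charge are arbitrary. To our knowledge this converse is new. Section 2 defines the model and states the theorem. Section 3 contains the proof and an application. The last section discusses the scope of the result.

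## 2. The spin-1/2 XYZ chain

Let $V=\mathbb C^2$ and
$$h=\sum_\alpha J_\alpha\,\sigma^\alpha\otimes\sigma^\alpha ,\qquad \Pi=J_xJ_yJ_z\neq0,$$
with real $J_\alpha$. Rotating every second spin by $\pi$ changes two of the signs, and reversing the Hamiltonian changes all three. We therefore take $J_\alpha>0$. Greek indices run over $x,y,z$, and $(\alpha,\beta,\gamma)$ denotes a permutation of them.

Baxter's $R$-matrix [12] is $R=\check RP$, where $P$ is the permutation. Normalized by $\det\check R=1$, it reads
$$\check R(u)=\exp\sum_\alpha\varphi_\alpha\,\sigma^\alpha\otimes\sigma^\alpha,\qquad \sinh2\varphi_\alpha=J_\alpha f(u), \tag{1}$$
where $f'=2C$, $f(0)=0$, $c_\alpha=(1+J_\alpha^2f^2)^{1/2}$ and $C=c_xc_yc_z$. We have $\check R(-u)=\check R(u)^{-1}$. The matrix
$$g=\check R'\check R^{-1}=\sum_\alpha J_\alpha c_\beta c_\gamma\,\sigma^\alpha\otimes\sigma^\alpha$$
is even in $u$, and $g(0)=h$. A subscript $i$ on $h,g,\check R$ refers to the sites $i,i+1$. The Yang–Baxter equation and its derivative are
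$$\begin{aligned}\check R_1(u)\check R_2(u+v)\check R_1(v)&=\check R_2(v)\check R_1(u+v)\check R_2(u),\\ g_1+\check R_1h_2\check R_1^{-1}&=g_2+\check R_2^{-1}h_1\check R_2 .\end{aligned}\tag{2}$$
Choose $\theta_0>0$ such that $J_\alpha|f(i\theta)|<1$ for $|\theta|\le2\theta_0$, and put $I=\{i\theta:0<|\theta|<\theta_0\}$. For $u\in I$, the matrices $\check R(u)$ and $\check R(2u)$ are unitary and $g(u)$ is Hermitian.

From (1) we compute
$$\check R(1\otimes\sigma^\mu)\check R^{-1}=\frac C{c_\mu}\,1\otimes\sigma^\mu+\sum_\nu\sigma^\nu\otimes L_{\nu\mu},\qquad L_{\nu\mu}=fJ_\nu N_{\nu\mu}\,\sigma^\nu\sigma^\mu, \tag{3}$$
with $N_{\alpha\beta}=c_\gamma$ and $N_{\alpha\alpha}=-f\Pi/J_\alpha^2$. The same formula holds with the two sites exchanged. The spin-1 $L$-operator $\Lambda=L/u$ is analytic at $u=0$. It is invertible there, because $\det N(0)=2$. Explicitly,
$$\Lambda(0)=2iJ\sum_\rho S_\rho\,\sigma^\rho,\qquad J=\mathrm{diag}(J_x,J_y,J_z),\quad (S_\rho)_{\nu\mu}=\varepsilon_{\nu\mu\rho}.$$
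A subscript on an $L$-operator denotes the site on which its entries act.

A *boundary* is a finite-dimensional space $W$ with an operator $b\in\mathrm{End}(W\otimes V_1)$. Its Hamiltonians are
$$H=b+\sum_{i\ge1}h_i,\qquad H_m=b+h_1+\dots+h_{m-1}.$$
Any finite-range perturbation of the end has this form after some sites are absorbed into $W$. We write $b\cong\tilde b$ if two boundaries are related by a unitary map between their impurity spaces. Let $A_m=\mathrm{End}(W\otimes V_1\otimes\dots\otimes V_m)$ and $A=\bigcup_m A_m$.

A *local charge* is a formal sum $Q$ of operators of uniformly bounded range such that $[H,Q]=0$, coefficient by coefficient in the expansion in Pauli strings. Translation invariance is not assumed. The *order* of $Q$ is the greatest length of a string that occurs arbitrarily far from the boundary.

**Theorem.** *For a Hermitian boundary $b$ the following are equivalent.*

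*(i) $H$ has a local charge of order at least $3$.*

*(ii) For some $\kappa\in\mathrm{End}(W\otimes V_1)$, the operator*
$$\Xi=2[b,[b,h_1]]-[h_1,[h_1,b]]-8\sum_\alpha J_\alpha(J_\beta^2+J_\gamma^2)\sigma_1^\alpha\sigma_2^\alpha+\kappa \tag{4}$$
*commutes with $b+h_1$.*

*(iii) There is $K(u)\in\mathrm{End}(W\otimes V_1)$, analytic near $0$, with $K(0)=1$, $K'(0)=2b$, $K(u)K(-u)=1$ and*
$$\check R_1(u-v)K(u)\check R_1(u+v)K(v)=K(v)\check R_1(u+v)K(u)\check R_1(u-v). \tag{5}$$

*(iv) $H$ has a local charge of every even order.*

*Moreover, $H$ never has a local charge of odd order at least $3$.*

The implication (iii)$\Rightarrow$(iv) is Sklyanin's construction, on which [3–5] rest. The main new assertion is (i)$\Rightarrow$(iii).

We first determine the form of a charge far from the boundary. Let $\Phi_m(v)=\mathrm{Ad}(\cdots\check R_{m+1}(v)\check R_m(v))$, an automorphism of $A[[v]]$, and put
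$$\mathcal Q(v)=\sum_{i\ge1}\Phi_{i+1}(v)\,g_i(v)=\sum_{j\ge2}v^{j-2}Q_j. \tag{6}$$
The $Q_j$ are the half-line sums of the commuting densities generated by Baxter's transfer matrix [12]. The order of $Q_j$ is $j$, and $Q_j^\dagger=(-1)^jQ_j$. The following lemma is essentially known [9]. We prove it because we do not assume translation invariance.

**Lemma 1.** *A local charge of order $k$ has the form*
$$Q=r+\sum_{i\ge1}\mathbf n\cdot\boldsymbol\sigma_i+\sum_{j=2}^k\xi_jQ_j, \tag{7}$$
*where $r\in A$ and $[h_1,\mathbf n\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2)]=0$.*

*Proof.* Let $k\ge2$. For large $i$, write the strings of length $k$ that start at $i$ as $\sum\sigma_i^\mu(p^{(i)}J)_{\mu\nu}\sigma^\nu_{i+k-1}$. The entries of $p^{(i)}$ act on the sites in between. With $\Lambda=\Lambda(0)$, the strings of length $k+1$ in $[H,Q]=0$ give
$$\Lambda_{i+1}p^{(i+1)}=p^{(i)}\Lambda_{i+k-1}.$$
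If $k\ge3$, the matrix $\Lambda_{i+1}^{-1}p^{(i)}=p^{(i+1)}\Lambda_{i+k-1}^{-1}$ acts trivially on the sites $i+1$ and $i+k-1$. These new matrices satisfy the same equation for $k-1$.

For $k=2$ the equation is $JS_\rho p^{(i+1)}=p^{(i)}JS_\rho$ for all $\rho$. Applying it to the null vectors of $S_\rho$ shows that the matrices are diagonal. Its remaining entries show that they all equal the same scalar. Thus the longest strings of $Q$ are proportional to those of $Q_k$, and we subtract and repeat.

For $k=1$ we get $[h_i,\mathbf n_i\cdot\boldsymbol\sigma_i+\mathbf n_{i+1}\cdot\boldsymbol\sigma_{i+1}]=0$. Since $J_\alpha>0$, this forces $\mathbf n_i=\mathbf n_{i+1}$. ∎

## 3. The boundary with one conserved charge

The proof has two main parts. We first show that the boundary dressed with an extra spin of rapidity $-u$ is equivalent to some other boundary dressed with a spin of rapidity $u$. We then show that the other boundary is equivalent to the original one. The resulting equivalence is $K(u)$.

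### 3.1 Dressing of the boundary by $L$-operators

We use three solutions $\mathcal L(u)\in\mathrm{End}\,X\otimes\mathrm{End}\,V$ of
$$\check R_1(v-w)\mathcal L_1(v)\mathcal L_2(w)=\mathcal L_1(w)\mathcal L_2(v)\check R_1(v-w). \tag{8}$$
They are $R$, $\Lambda$, and the $4\times4$ matrix that describes (3) together with the identity operator,
$$\mathcal E=\begin{pmatrix}1&(C\sigma^\mu/c_\mu)_\mu\\0&u\Lambda\end{pmatrix}.$$
For $\mathcal E$, equation (8) follows by conjugating $\sigma_3^\mu$ with both sides of the Yang–Baxter equation. The block $\Lambda$ inherits it. Each solution commutes with $n_X+\mathbf n\cdot\boldsymbol\sigma$ for a constant matrix $n_X$, which is block diagonal in the case of $\mathcal E$.

When $\mathcal L(u)$ is invertible, put $T_m=\mathcal L_1\cdots\mathcal L_m$ and define a boundary on $X\otimes W$ by
$$b^{\mathcal L}=\mathcal L_1b\mathcal L_1^{-1}+\mathcal L_1'\mathcal L_1^{-1}. \tag{9}$$
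Let $Q$ be any sum of the form (7). We define $Q^{\mathcal L}$ by replacing $r\in A_m$ with $T_mrT_m^{-1}+n_X$, and $\mathcal Q(v)$ with
$$\mathcal Q(v)+\Phi_1(v)\big[(\mathcal L_1'\mathcal L_1^{-1})(u+v)\big].$$

**Lemma 2.**

*(a) $H_m^{\mathcal L}T_m=T_mH_m+T_{m-1}\mathcal L_m'$.*

*(b) $[H^{\mathcal L},Q^{\mathcal L}]=T_m[H,Q]T_m^{-1}$ for large $m$.*

*(c) Multiplying $\mathcal L$ by $u$ adds $u^{-1}$ to $H^{\mathcal L}$ and adds $q(u)=\sum_j(-1)^j\xi_ju^{1-j}$ to $Q^{\mathcal L}$.*

*Proof.* Part (a) follows by induction from the derivative of (8), which is $[h_1,\mathcal L_1\mathcal L_2]=\mathcal L_1\mathcal L_2'-\mathcal L_1'\mathcal L_2$. Part (c) follows by expanding $(u+v)^{-1}$.

For (b), note that the modified $\mathcal Q(v)$ is the logarithmic derivative of $\cdots\check R_2(v)\check R_1(v)\mathcal L_1(u+v)$. By (8), conjugation with $T_m^{-1}$ turns it into the logarithmic derivative of
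$$\cdots\check R_{m+1}(v)\,\mathcal L_{m+1}(u+v)\,\check R_m(v)\cdots\check R_1(v).$$
Near the boundary the conjugated operators are therefore $H$ and $Q$. Elsewhere they agree with the local charges of a closed chain with $X$ inserted as an extra site. These commute because the corresponding transfer matrices commute [1]. Only $[H,Q]$ remains in the commutator. ∎

For $\mathcal L=R$ we call $X$ site $1$, shift the labels of the other sites by one, and write
$$b[u]=\check R_1(u)\,b\,\check R_1(-u)+g_1(u). \tag{10}$$
This boundary has impurity space $W\otimes V_1$. It is Hermitian if $b$ is Hermitian and $u\in I$.

The extra spin can be moved along the chain. By (2), conjugation with $\check R_m(u)\cdots\check R_1(u)$ takes the Hamiltonian of $b[-u]$ to
$$H_m+g_m+\check R_mh_{m+1}\check R_m^{-1}+\sum_{i\ge m+2}h_i. \tag{11}$$
In particular, $\Phi_1(u)$ takes it to $H$.

Two dressings can also be exchanged. Equation (8) gives
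$$(b^{\mathcal L(u)})[w]=\mathcal L_1(u-w)\,(b[w])^{\mathcal L(u)}\,\mathcal L_1(u-w)^{-1}. \tag{12}$$
For $\mathcal L=R$ this says that $\check R_1(u-w)$ conjugates $b[w][u]$ into $b[u][w]$.

### 3.2 The action of a charge on long operators

In this subsection $b$ need not be Hermitian. Put $D=\mathrm{ad}\,H$, $\delta=\mathrm{ad}\,Q$, $a_m=\mathrm{ad}\,h_m$ and $d_m=\mathrm{ad}\,H_m$. Define two maps from $A_m/A_{m-1}$ to $A_{m+1}/A_m$ by
$$\mathsf EZ=a_mZ,\qquad \mathsf FZ=(d_ma_m+\tfrac12a_m^2)Z.$$
The map $\mathsf E$ is injective because $\Lambda(0)$ is invertible. For $Z\in A_m$, the coefficient of $v^n$ in $\Phi_m(v)Z$ lies in $A_{m+n}$ and has class $\mathsf E^nZ$.

**Lemma 3.** *The maps $\mathsf E$ and $\mathsf F$ commute. Let $Q$ be as in (7) with $k\ge3$, and let $p(x)=\sum_j\xi_jx^{j-1}$. For $m$ beyond the supports of $b$ and $r$, the operator $\delta-p(D)$ maps $A_m$ into $A_{m+k-2}$. On the quotients it induces $-(k-1)\xi_k\mathsf E^{k-3}\mathsf F$.*

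*Proof.* The automorphism $\Phi_{m+1}(v)$ takes (11), with $u=v$, to $H$. Hence, for $Z\in A_m$,
$$\begin{aligned}(D-v^{-1})\Phi_m(v)Z&=\Phi_{m+1}(v)\,(d_m+\mathrm{ad}\,g_m-v^{-1})\,\mathrm{Ad}\check R_m(v)\,Z\\&=(d_m-v^{-1})Z+v\,\Phi_{m+1}(v)\big(\mathsf FZ+O(v)\big).\end{aligned}\tag{13}$$
The coefficients of the $O(v)$ term lie in $A_{m+1}$. The whole last term vanishes when $Z\in A_{m-1}$.

We may also apply (13), with $m+1$ in place of $m$, to $\mathrm{Ad}\check R_m(v)Z=Z+va_mZ+\cdots$. The left side is unchanged. Comparing the coefficients of $v^2$ modulo $A_{m+1}$ gives $\mathsf E\mathsf F=\mathsf F\mathsf E$.

Let $\delta_j=\mathrm{ad}\,Q_j$. From (6),
$$\sum_jv^{j-2}\delta_jZ=\Phi_{m+1}(v)Z(v),\qquad Z(v)=\Big[\sum_{i\le m}\mathrm{Ad}(\check R_m\cdots\check R_{i+1})g_i,\;Z\Big].$$
Modulo $A_m$ we have $Z(0)\equiv a_mZ$ and $Z'(0)\equiv[a_m,d_m]Z$. Thus
$$\delta_3Z\equiv[a_m,d_m]Z+a_{m+1}a_mZ,\qquad D^2Z=(d_m+a_m)^2Z+a_{m+1}a_mZ,$$
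and so $D^2Z-\delta_3Z\equiv2\mathsf FZ$.

Now apply (13) to $Z(v)\in A_{m+1}[[v]]$. For $j\ge3$, the coefficient of $v^{j-2}$ gives
$$D\delta_jZ-\delta_{j+1}Z\equiv\mathsf E^{j-3}\mathsf F\mathsf EZ\pmod{A_{m+j-2}}.$$
By induction,
$$D^{j-1}Z-\delta_jZ\equiv(j-1)\mathsf E^{j-3}\mathsf FZ\pmod{A_{m+j-3}}.$$
The operator $\delta_2-D$ and the remaining terms of $\delta$ preserve $A_m$. Summing over $j$ proves the lemma. ∎

### 3.3 Factorization of the boundary

**Proposition 4.** *Let $b$ be Hermitian with a local charge of order $k\ge3$, and let $u\in I$. There is a Hermitian boundary $\tilde b$ such that $b\cong\tilde b[u]$ if $k$ is odd, and $b[-u]\cong\tilde b[u]$ if $k$ is even.*

*Proof.* Since $Q^\dagger$ is also a charge, we may assume that $Q$ is Hermitian. Then $\xi_j$ is real for even $j$ and imaginary for odd $j$.

For even $k$, a hat denotes the operation $B\mapsto B[-u]$ on boundaries, and we set $m_0=1$. For odd $k$, the hat does nothing and $m_0=0$. Until Step 4, $u$ is a formal variable.

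*Step 1: a formal intertwiner.* By Lemma 2, the boundary $\widehat{b^{\mathcal E}}$ has the commuting Hamiltonian and charge
$$\begin{pmatrix}\hat H&s\\0&\widehat{H^\Lambda}+u^{-1}\end{pmatrix},\qquad\begin{pmatrix}\hat Q&s_Q\\0&\widehat{Q^\Lambda}+q(u)\end{pmatrix}.$$
Let $M_m$ be the space of rows of length three with entries in $A_m$. Then $s\in M_{m_0+1}((u))$, and $s_Q\in M_m((u))$ for some $m$. On rows put
$$DY=\hat HY-Y\widehat{H^\Lambda},\qquad\delta Y=\hat QY-Y\widehat{Q^\Lambda}.$$
These operators commute and are power series in $u$. They are off-diagonal blocks of commutators for a direct sum of two boundaries, so Lemma 3 applies to them.

The commutation of the two triangular matrices gives $(D-u^{-1})s_Q=(\delta-q)s$. The operator $D-u^{-1}$ is invertible on Laurent series. Hence there is a series $Y=\sum_nu^nY_n$ with
$$(D-u^{-1})Y=s,\qquad(\delta-q)Y=s_Q. \tag{14}$$

We claim that every $Y_n$ lies in $M_{m_0}$. Suppose not, and let $n_0$ be the first index for which this fails. The recursion $Y=uDY-us$ shows that $Y_{n_0}\in M_{m_0+1}$. Let $z\ne0$ be its class modulo $M_{m_0}$. The same recursion shows that $Y_{n_0+n}$ lies in $M_{m_0+1+n}$ and has class $\mathsf E^nz$.

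By (14), up to a series with coefficients in one fixed $M_m$,
$$(\delta-p(D))Y=\big(q(u)-p(u^{-1})\big)Y=-2\sum_{j\ \mathrm{odd}}\xi_ju^{1-j}\,Y. \tag{15}$$
Compare the coefficients of $u^{n_0+n}$ for large $n$. By Lemma 3, the left side lies in $M_{m_0+n+k-1}$ and has class $-(k-1)\xi_k\mathsf E^{n+k-3}\mathsf Fz$, with $\mathsf F$ evaluated at $u=0$.

If $k$ is odd, the right side has the nonzero class $-2\xi_k\mathsf E^{n+k-1}z$ one level higher. This contradiction proves the claim for odd $k$. If $k$ is even, we obtain
$$\mathsf Fz=\omega\,\mathsf Ez,\qquad\omega=\frac{2\xi_{k-1}}{(k-1)\xi_k}\in i\mathbb R. \tag{16}$$

*Step 2: closing the chain.* Let $k$ be even. We show that (16) also leads to a contradiction.

To $Z\in M_m$ we attach a $3\times3$ matrix $\langle Z\rangle_m$ with entries in $A_{m-1}$. Conjugate $Z$ by $\check R_{m-1}(u)\cdots\check R_1(u)$, and write the result as $Z_0+\sum_\mu\sigma_m^\mu Z_\mu$. Row $\mu$ of $\langle Z\rangle_m$ is $Z_\mu\Lambda_1\cdots\Lambda_{m-1}$.

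Put $y=\langle Z\rangle_m$. Equations (3) and (11) and Lemma 2(a) give
$$\begin{gathered}\langle Z\rangle_{m+1}=u\,\Lambda_my\Lambda_m,\qquad\langle(D-u^{-1})Z\rangle_{m+1}=u\,\nabla y,\\ \nabla y=[H_m,\Lambda_my\Lambda_m]+\Lambda_m'y\Lambda_m-\Lambda_my\Lambda_m'.\end{gathered}\tag{17}$$
Here $[g_m,\,\cdot\,]$ differentiates the factor $L_m=u\Lambda_m$ in (3), and the term $u^{-1}$ cancels the derivative of $u$.

Computing $\langle(D-u^{-1})Z\rangle_{m+2}$ in two ways gives
$$\nabla(\Lambda_my\Lambda_m)=\Lambda_{m+1}(\nabla y)\Lambda_{m+1}.$$
At $u=0$ the map $\langle\cdot\rangle_m$ identifies $M_m/M_{m-1}$ with the matrices $y$. Expanding $\check R_m$ to second order shows that it identifies $\mathsf E$ with $y\mapsto\Lambda_my\Lambda_m$ and $\mathsf F$ with $\nabla$.

Define the diagonal matrix $\ell$ by
$$\ell_\mu=\frac{J_\mu}{c_\mu^2}-\frac{f\Pi}{J_\mu C}.$$
It satisfies
$$\sum_\mu\ell_\mu\big(\Lambda'_{\mu\rho}\Lambda_{\nu\mu}-\Lambda_{\mu\rho}\Lambda'_{\nu\mu}\big)=0\qquad\text{for all }\nu,\rho. \tag{18}$$
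For $\nu=\rho$ this holds because $N$ is symmetric. For $(\nu,\rho)=(x,y)$, equation (3) reduces it to
$$\frac{\Pi}{c_z}\Big(\frac{\ell_y}{J_y}-\frac{\ell_x}{J_x}\Big)+\frac{fJ_z\ell_z\,(J_x^2-J_y^2)}{c_xc_y}=0.$$
This follows from
$$\frac{\ell_y}{J_y}-\frac{\ell_x}{J_x}=(J_x^2-J_y^2)\Big(\frac{f^2}{c_x^2c_y^2}-\frac{f\Pi}{CJ_x^2J_y^2}\Big).$$
The other cases are permutations of this one.

For $n\ge m$ put
$$t_n(y)=\mathrm{tr}_{3}\big(\ell\,\Lambda_n\cdots\Lambda_m\,y\,\Lambda_m\cdots\Lambda_n\big)\in A_n,$$
where the trace is over the $3\times3$ indices. For $\nabla y$ the products start at site $m+1$. This is a spin-1 double-row transfer matrix with a free right end. By (17) and (18),
$$[H_n,t_n(y)]=t_n(\nabla y). \tag{19}$$

Let $Y^<=\sum_{n<n_0}u^nY_n$, which has coefficients in $M_1$. By (14),
$$(D-u^{-1})Y^<-s=u^{n_0-1}\big(Y_{n_0}+O(u)\big).$$
We have $\langle s\rangle_2=0$, because conjugation by $\check R_1(u)$ takes $b^{\mathcal E}[-u]$ to $b^{\mathcal E}+g_1$. Let $y_0\neq0$ be the matrix that represents $z$. Equations (17) and (19) give
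$$[H_n,t_n(\langle Y^<\rangle_1)]=u^{n_0-2}\big(t_n(y_0)+O(u)\big).$$

From now to the end of this step, set $u=0$ in $t_n(y_0)$. Since $H_n$ does not depend on $u$, the last equation shows that $t_n(y_0)$ lies in the image of $\mathrm{ad}\,H_n$. By (16) and (19), it also satisfies
$$[H_n,t_n(y_0)]=\omega\,t_n(y_0).$$
But $\mathrm{ad}\,H_n$ is diagonalizable with real spectrum. If $\omega\ne0$, then $\omega$ is not an eigenvalue. If $\omega=0$, the kernel and the image meet only in zero, as in Hokkyo's argument [10]. In both cases $t_n(y_0)=0$ for all $n\ge2$.

It remains to deduce $y_0=0$. For a numerical matrix $B$, the coefficient of $\sigma^\gamma$ in $\mathrm{tr}_3(BJ^{-1}\Lambda y\Lambda)$ is a nonzero multiple of $\mathrm{tr}_3\big(G_\gamma(B)J^{-1}y\big)$, where
$$G_\gamma(B)=J(S_\alpha BS_\beta-S_\beta BS_\alpha)J.$$
Since $\ell(0)=J$, we start from $B=J^2$. In terms of matrix units $e_{\mu\nu}$, and up to nonzero factors,
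$$G_\gamma(J^2)=S_\gamma,\qquad G_\gamma(S_\gamma)=e_{\gamma\gamma},\qquad G_\gamma(S_\alpha)=e_{\alpha\gamma}+e_{\gamma\alpha}.$$
These span all $3\times3$ matrices. Thus $y_0=0$, a contradiction, and the claim of Step 1 holds for even $k$ as well.

*Step 3: an algebra homomorphism.* By (14) and the claim, the row $(1,Y)$ intertwines $\hat b$ with $\widehat{b^{\mathcal E}}$. For even $k$, multiply it on the right by $\mathcal E_1(2u)$ and use (12). In either case we obtain a row $(1,\iota_x,\iota_y,\iota_z)$ that intertwines $\hat b$ with $(\hat b)^{\mathcal E}$. Its entries act on the impurity space $\hat W$ of $\hat b$.

Define a linear map $\iota$ on $\mathrm{End}\,V$ by $\iota(1)=1$ and $\iota(\sigma^\nu)=\iota_\nu$. By (9), the intertwining relation is
$$[\hat b,(\iota\otimes1)x]=(\iota\otimes1)[g,x]\quad\text{for all }x=\check R(1\otimes\sigma)\check R^{-1},\ \sigma\in\mathrm{End}\,V. \tag{20}$$
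The difference $\Delta$ of two solutions satisfies $[\hat b,\Delta L]=\Delta L'$. Since $L=u\Lambda$, the lowest coefficient of $\Delta$ is annihilated by the invertible matrix $\Lambda(0)$. The solution is therefore unique.

Next put $\Delta_{\nu\nu'}=\iota(\sigma^\nu)\iota(\sigma^{\nu'})-\iota(\sigma^\nu\sigma^{\nu'})$. Apply (20) to two elements $x$ and to their product. Subtracting gives
$$\Big[\hat b,\sum_{\nu,\nu'}\Delta_{\nu\nu'}L_{\nu\mu}L_{\nu'\mu'}\Big]=\sum_{\nu,\nu'}\Delta_{\nu\nu'}(L_{\nu\mu}L_{\nu'\mu'})'.$$
The same argument on the lowest coefficient gives $\Delta_{\nu\nu'}=0$. Hence $\iota$ is multiplicative.

*Step 4: continuation.* Equation (20) is a finite linear system whose coefficients are analytic near the segment $I\cup\{0\}$. By Cramer's rule, its unique formal solution is meromorphic there, and it remains multiplicative.

For $u\in I$, taking adjoints in (20) shows that $\sigma\mapsto\iota(\sigma^\dagger)^\dagger$ is also a solution. By uniqueness, the $\iota_\nu$ are Hermitian involutions at generic points of $I$. They are bounded, so they have no poles on $I$.

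Thus, for every $u\in I$, there is a unitary identification $\hat W=\tilde W\otimes V$ with $\iota(\sigma)=1\otimes\sigma$. Equation (20) then says that $\check R^{-1}(\hat b-g)\check R$ acts trivially on the last site. Calling this operator $\tilde b$, we get $\hat b=\tilde b[u]$. ∎

### 3.4 Reflection positivity

To iterate Proposition 4, we need the new boundary to inherit the charge.

**Lemma 5.** *Let $b$ be Hermitian and $u\in I$. If $b[-u]$ has a local charge of order $k$, so does $b$.*

*Proof.* Let $Q^0$ be the sum (7) with the coefficients of the given charge and with $r=0$. The given charge differs from the dressed $Q^0$ by a local operator. Move the extra spin to a distant site $m$. The difference becomes
$$Z=Z_0+\sum_\mu\sigma^\mu_mz_\mu,\qquad Z_0,z_\mu\in A_{m-1}.$$
By Lemma 2(b) and (11),
$$[H_m+g_m,\check R_mZ\check R_m^{-1}]=-[H,Q^0]\in A_{m-1}.$$
The coefficients of $\sigma^\mu_{m+1}$ give $[H_m,L_mz]+L_m'z=0$, where $z$ is the column $(z_\mu)$.

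Take the normalized Hilbert–Schmidt product with $L_mz$. The commutator contributes a real number. With $u=i\theta$ and $z$ held fixed, the imaginary part therefore gives $\partial_\theta\|L_mz\|^2=0$. By (3) and unitarity,
$$\|L_mz\|^2=\sum_\alpha(1-c_\beta^2c_\gamma^2)\,\|z_\alpha\|^2 .$$
The three weights have nonzero derivatives of the same sign on $I$. Hence $z=0$, and $Q^0+Z_0$ commutes with $H$. ∎

This excludes charges of odd order $k\ge3$. By Proposition 4 and Lemma 5, such a charge would pass to a boundary of half the dimension, and we could repeat this indefinitely.

**Proposition 6.** *If a Hermitian boundary $b$ has a local charge of even order $k\ge4$, then $b[u]\cong b[-u]$ for all $u\in I$.*

*Proof.* Fix $u\in I$. Apply Proposition 4, Lemma 2 and Lemma 5 repeatedly, at $u$ and at $-u$. This gives Hermitian boundaries $b_n$, $n\in\mathbb Z$, of equal dimension, with $b_0=b$ and
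$$B_n:=b_n[-u]\cong b_{n+1}[u].$$
The partial trace of $g$ vanishes, so
$$\mathrm{tr}\,(b_n[\pm u])^2=2\,\mathrm{tr}\,b_n^2+\dim W\,\mathrm{tr}\,g^2.$$
Hence $\mathrm{tr}\,b_n^2$ is independent of $n$, and the $B_n$ are uniformly bounded.

We now glue a boundary to the mirror image of another and use reflection positivity [13]. Let $\Theta$ be the antilinear automorphism that conjugates the impurity matrices, sends $\sigma^\alpha$ to $-\sigma^\alpha$, and reverses the order of the tensor factors. For Hermitian boundaries $B,\tilde B$ and $t>0$, put
$$(B,\tilde B)=\mathrm{tr}\,e^{-t(B+h+\Theta\tilde B)},$$
where $h$ joins the two end spins. Since $-h=\sum_\alpha J_\alpha\sigma^\alpha\otimes\Theta\sigma^\alpha$, the Dyson expansion gives
$$(B,\tilde B)=\sum_{n\ge0}\ \sum_{\alpha_1,\dots,\alpha_n}J_{\alpha_1}\cdots J_{\alpha_n}\int_{t_0+\dots+t_n=t}F_B\,\overline{F_{\tilde B}},$$
where the $t_i$ are nonnegative and
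$$F_B=\mathrm{tr}\big(e^{-t_0B}\sigma^{\alpha_1}e^{-t_1B}\cdots\sigma^{\alpha_n}e^{-t_nB}\big).$$
So $(B,\tilde B)$ is a Hilbert-space inner product of the functions $F_B$ and $F_{\tilde B}$.

We have $\Theta\check R(u)=\check R(-u)$. Moving the extra spin across the junction by (2) therefore gives $(B[u],\tilde B)=(B,\tilde B[u])$, and likewise for $-u$. Together with (12), this yields
$$(B_{n-1},B_{n+1})=(b_n[u],b_{n+1}[-u])=(b_n[-u],b_{n+1}[u])=(B_n,B_n).$$
Consequently
$$\|F_{B_{n+1}}-F_{B_{n-1}}\|^2=(B_{n+1},B_{n+1})+(B_{n-1},B_{n-1})-2(B_n,B_n).$$
The sequence $(B_n,B_n)$ is thus convex and bounded on $\mathbb Z$, hence constant. It follows that $F_{B_1}=F_{B_{-1}}$ for every $t$.

Write a boundary as $B=\sum_{a=0}^3B^{(a)}\otimes\sigma^a$, with $\sigma^0=1$. The derivatives of $F_B$ at $t_i=0$ determine the traces of all words in the $B^{(a)}$. For Hermitian matrices these traces determine the unitary equivalence class. Thus $B_1\cong B_{-1}$, that is, $b_1[-u]\cong b[u]$. Therefore
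$$b[-u][-u]\cong b_1[u][-u]\cong b_1[-u][u]\cong b[u][u]. \tag{21}$$

It remains to cancel one factor. Let $\mathcal F$ be the free algebra on four letters $b^{(a)}$, and let $\chi$ be the trace functional of $b$ on $\mathcal F$. Define a linear map $\tau(u)$ on $\mathcal F$ by substituting the components of $b[u]$ into a word and tracing over $V_1$. The trace functional of $b[u]$ is then $\chi\tau(u)$.

The components of $b[0]$ are $\sum_ab^{(a)}\otimes\sigma^a$ and $J_\alpha\sigma^\alpha$. They generate $\mathcal F\otimes\mathrm{End}\,V$, so $\tau(0)$ is surjective.

Put $\psi(u)=\chi\tau(u)-\chi\tau(-u)$. By (12) and (21),
$$\psi(u)\big(\tau(u)+\tau(-u)\big)=0.$$
The first nonzero Taylor coefficient of $\psi$ would vanish on the image of $\tau(0)$, which is impossible. Hence $\psi=0$, and $b[u]\cong b[-u]$. ∎

### 3.5 The reflection matrix

We now complete the proof of the Theorem.

*(i)$\Rightarrow$(iii).* We have seen that the order of the charge is even. Decompose $W$ into irreducible subspaces for the $b^{(a)}$. The corresponding projectors commute with $H$, so each summand inherits a charge of the same order. We may therefore assume that $b$ is irreducible.

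Then $b[0]$ and $b[0][0]$ are irreducible, by the generation property just used. So are $b[u]$ and $b[v][u]$ for small $u,v$. Consider the linear equation
$$K\,b[u]=b[-u]\,K. \tag{22}$$
By Proposition 6 it has a nonzero solution for $u\in I$. Its maximal minors therefore vanish identically. At $u=0$ its solution space is one-dimensional, so it has constant rank near $0$. We obtain an analytic solution with $K(0)=1$ and $\det K=1$.

By irreducibility, $K(u)K(-u)$ is a scalar. It has determinant $1$, so it equals $1$ by continuity. Differentiating (22) gives $[K'(0)-2b,\,b+h_1]=0$, so $K'(0)-2b$ is a scalar. A factor $e^{cu}$ removes it.

Equation (5) follows by the usual intertwiner argument [14]. By (12) and (22), both of its sides intertwine $b[v][u]$ with $b[-v][-u]$, so they are proportional. They have equal determinants and agree at $u=v=0$. Hence they are equal.

*(iii)$\Rightarrow$(iv).* Differentiating (5) at $v=0$ gives
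$$[\check R_1K\check R_1,\;b+g_1]=0, \tag{23}$$
which is equivalent to (22). By (11), the automorphism $\Phi_1(u)\circ\mathrm{Ad}K(u)\circ\Phi_1(-u)^{-1}$ preserves $H$. Its logarithmic derivative therefore commutes with $H$. Far from the boundary this derivative equals $\mathcal Q(u)+\mathcal Q(-u)$, so its coefficients are local charges of all even orders. The implication (iv)$\Rightarrow$(i) is immediate.

*(iii)$\Rightarrow$(ii)$\Rightarrow$(i).* Write $K=\exp(2ub+u^3\kappa/3+\cdots)$. From (1), $\check R=\exp(uh+u^3h^{(3)}+\cdots)$ with
$$h^{(3)}=\tfrac23\sum_\alpha J_\alpha(J_\beta^2+J_\gamma^2)\,\sigma^\alpha\otimes\sigma^\alpha.$$
The Baker–Campbell–Hausdorff formula gives
$$\log(\check R_1K\check R_1)=2u(b+h_1)+u^3\big(\tfrac13\Xi+6h_1^{(3)}\big)+O(u^5).$$
Also $g=h+3u^2h^{(3)}+O(u^4)$. Thus (23) holds modulo $u^4$ exactly when $[\Xi,b+h_1]=0$. This proves (iii)$\Rightarrow$(ii). Conversely, given (ii), the preceding logarithmic derivative commutes with $H$ modulo $u^3$. Its $u^2$ coefficient is a charge of order $4$. ∎

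### 3.6 The Hamiltonian of a spin-1/2 impurity

Condition (ii) is a finite linear system for $\kappa$. We solve it for the anisotropic Kondo coupling
$$b=\sum_\alpha\lambda_\alpha\,\sigma_0^\alpha\sigma_1^\alpha,\qquad\lambda_\alpha\in\mathbb R.$$
Averaging over the global rotations by $\pi$ allows us to take $\kappa$ in the span of the $\sigma_0^\alpha\sigma_1^\alpha$ and the identity. Up to a constant,
$$\Xi=8\sum_\gamma\big(x_\gamma\sigma_0^\gamma\sigma_1^\gamma+p_\gamma\sigma_1^\gamma\sigma_2^\gamma+r_\gamma\sigma_0^\gamma\sigma_2^\gamma\big).$$
Here the $x_\gamma$ are free, and
$$p_\gamma=J_\gamma(\lambda_\alpha^2+\lambda_\beta^2-J_\alpha^2-J_\beta^2),\qquad r_\gamma=\lambda_\gamma J_\alpha J_\beta-2J_\gamma\lambda_\alpha\lambda_\beta .$$
The commutator $[b+h_1,\Xi]$ contains only the six strings $\sigma_0^\alpha\sigma_1^\beta\sigma_2^\gamma$. Their coefficients vanish when
$$J_\gamma x_\alpha=\lambda_\alpha p_\gamma-\lambda_\beta r_\gamma+J_\beta r_\alpha .$$
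Equating the two expressions for each $x_\alpha$ gives
$$J_\beta J_\gamma\lambda_\alpha(\lambda_\beta^2-\lambda_\gamma^2)=J_\alpha\lambda_\beta\lambda_\gamma(J_\beta^2-J_\gamma^2).$$
If one $\lambda_\alpha$ vanishes, these equations force a second one to vanish. If none vanishes, we may divide by $J_\beta J_\gamma\lambda_\beta\lambda_\gamma$. This gives the following result.

**Corollary.** *The chain has a local charge of order at least $3$ if and only if either at most one $\lambda_\alpha$ is nonzero, or all three are nonzero and*
$$\frac{\lambda_\beta\lambda_\gamma}{\lambda_\alpha}-\frac{J_\beta J_\gamma}{J_\alpha}\quad\text{is independent of }\alpha .$$

The second family contains the known couplings $b=g(u)$, obtained by dressing a free end. Outside the two families there is no higher local charge of any range. For example, suppose the chain is not isotropic and its last bond is multiplied by a real number other than $0$ or $1$. Then all charges of order at least $3$ are destroyed.

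## 4. Discussion

We have shown that the reflection equation used in [5] is necessary as well as sufficient for a finite Hermitian impurity to preserve a higher local charge of the spin-1/2 XYZ chain. The result holds for all nonzero bulk couplings, including the XXZ and XXX chains and anisotropies at roots of unity. The boundary may break every symmetry of the bulk. Condition (4) plays the role at the boundary that the Reshetikhin condition plays in the bulk.

The finite dimension of $W$ is essential, since a second half-infinite chain used as the impurity preserves the odd charges too. Hermiticity entered in closing the chain and in the positivity arguments. The assumption $J_xJ_yJ_z\ne0$ was needed for the invertibility of $\Lambda(0)$.

The theorem concerns charges of bounded range, so it says nothing about quasi-local edge charges such as those of [6]. It does not enumerate the solutions of (5), nor does it cover the spin-1 chain of [5]. Extending the proof to higher bulk spin would require analogues of (18) and of the spanning property at the end of Step 2.
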